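\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\def \KK {\mathbb{K}}
\def \LL {\mathbb{L}}
\def \ZZ {\mathbb{Z}}
\def \QQ {\mathbb{Q}}
\def \CC {\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\pr}{\operatorname{pr}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title[Boundedness for birational automorphisms]{Boundedness for finite groups of birational automorphisms of ramified Severi--Brauer varieties and quadrics}
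\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the Severi--Brauer variety of a totally ramified division algebra of
prime power degree and exponent $e$ in characteristic zero. We prove that every birational
automorphism of $X$ of finite order satisfies $g^e=1$, and that finite subgroups of $\Bir(X)$ have
explicitly bounded order. If $e$ is prime, they are elementary abelian.
This determines, in all dimensions, the Severi--Brauer varieties over fields of iterated Laurent series
whose birational automorphism groups have bounded finite subgroups.
We also obtain sharp bounds for generic quadrics, and for anisotropic
quadrics of dimension $2^s-1$ over such fields.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is finite groups of birational automorphisms of varieties without rational points.
A group has \emph{bounded finite subgroups} if the orders of its finite subgroups have a common upper bound.
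Let $A$ be a central division algebra of degree $n$, that is, of dimension $n^2$, over a field $\KK$ of characteristic zero.
Its \emph{exponent} is the order of its class in the Brauer group.
We call $A$ \emph{totally ramified} if it has a valuation $v$, of any rank and trivial on $\QQ$, such that
$$
[v(A^*):v(\KK^*)]=n^2.
$$
For instance, every central division algebra over $\CC((t_1))\ldots((t_r))$ is totally ramified.
So is a tensor product of symbol algebras $(a_i,b_i)_{n_i}$ over the function field of a complex variety,
if the functions $a_i$ and $b_i$ together form part of a system of local coordinates at some point.
We prove the following.

\begin{theorem}\label{theorem:main}
Let $A$ be a totally ramified central division algebra of degree $n=p^m$ and exponent $e$ over a field
of characteristic zero, where $p$ is a prime. Let $X$ be its Severi--Brauer variety,
and let $\Gamma\subset\Bir(X)$ be a finite subgroup.
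\begin{itemize}
\item[(i)] One has $g^e=1$ for every $g\in\Gamma$, and $|\Gamma|$ divides $e^{4n^2}$.
\item[(ii)] If $e=p$, then $\Gamma\cong(\ZZ/p\ZZ)^r$, where $r\le n+m-1$.
\end{itemize}
\end{theorem}

The bound for orders of elements is attained, and it fails without the assumption on ramification,
see Example~\ref{example:sharp}.

The starting point is a theorem of C.\,Shramov and V.\,Vologodsky \cite[Theorem~1.1]{SV20}:
an anisotropic reductive group over a perfect field containing all roots of $1$ has bounded finite subgroups.
They deduced boundedness of \emph{biregular} finite groups for Severi--Brauer varieties of division algebras and for
anisotropic quadrics. The applications to the Jordan property that motivate such results
require bounds for \emph{birational} automorphisms.
These were found for conics by T.\,Bandman and Yu.\,Zarhin~\cite{BZ}, and for geometrically rational surfaces
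in \cite{PS18} and~\cite{SV18}; Severi--Brauer surfaces are studied in detail in~\cite{Sh}.
The proofs for surfaces depend on the birational classification of conic bundles.
In higher dimensions \cite[Corollary~1.8]{SV18} bounds the finite groups acting biregularly on non-ruled Fano
varieties with mild singularities, but a finite group of birational automorphisms need not act on a Fano model.
Our argument does not use the Minimal Model Program.

Theorem~\ref{theorem:main} gives a birational counterpart of \cite[Theorem~1.2(i)]{SV20} over fields of iterated Laurent series.

\begin{theorem}\label{theorem:Laurent}
Let $\KK=\Bbbk((t_1))\ldots((t_r))$, where $\Bbbk$ is algebraically closed of characteristic zero.
Let $X$ be the Severi--Brauer variety of a central simple algebra $A$ of degree $n\ge 2$ over $\KK$.
The following conditions are equivalent.
\begin{itemize}
\item[(i)] The group $\Bir(X)$ has bounded finite subgroups.
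\item[(ii)] The variety $X$ is not birational over $\KK$ to a product $Y\times\PP^1$.
\item[(iii)] The algebra $A$ is a division algebra, and $n$ is a prime power.
\end{itemize}
\end{theorem}

It also applies to the generic division algebra of degree $n$, which is generated by two generic $n\times n$ matrices.
Although this algebra has exponent $n$, its finite groups behave as in the case of prime exponent.

\begin{corollary}\label{corollary:generic}
Let $X$ be the Severi--Brauer variety of the generic division algebra of degree $n=p^m$ in characteristic zero.
Then every finite subgroup of $\Bir(X)$ is isomorphic to $(\ZZ/p\ZZ)^r$, where $r\le n+m-1$.
\end{corollary}

For a smooth pointless quadric in $\PP^{n-1}$ with $n$ odd, over a field of characteristic zero containing all roots of $1$,
finite groups of biregular automorphisms are elementary abelian of order at most $2^{n-1}$,
see \cite[Theorem~1.3(ii)]{SV20}. We obtain the same bound for birational automorphisms of two classes of quadrics.

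\begin{theorem}\label{theorem:quadric}
Let $\KK$ be a field of characteristic zero with a valuation $v$ trivial on $\QQ$, and set $\Lambda=v(\KK^*)$.
Let $n\ge 3$, and let $Q\subset\PP^{n-1}$ be the quadric
$$
a_1x_1^2+\ldots+a_nx_n^2=0,
$$
where the classes of $v(a_1),\ldots,v(a_n)$ in $\Lambda/2\Lambda$ are pairwise distinct. Suppose that
\begin{itemize}
\item[(a)] the class of $v(a_1)$ is not in the affine span of the other classes, or
\item[(b)] $n-1$ is a power of $2$.
\end{itemize}
Then every finite subgroup of $\Bir(Q)$ is isomorphic to $(\ZZ/2\ZZ)^r$, where $r\le n-1$.
\end{theorem}

The group of sign changes shows that this is sharp. Case (a) includes the generic diagonal quadric of every dimension.
Case (b) includes all pointless smooth quadrics of dimension $2^s-1$ over the fields of Theorem~\ref{theorem:Laurent}.
In every other dimension there are pointless quadrics over such fields whose birational automorphism groups have
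unbounded finite subgroups, see Example~\ref{example:Pfister}. Generic orthogonal Grassmannians are treated in Proposition~\ref{proposition:OG}.

Our results fall short of a birational version of \cite[Theorems~1.2 and~1.3]{SV20} over arbitrary fields.
In particular, we do not decide whether $\Bir(X)$ has bounded finite subgroups for every division algebra of prime power degree
over a field of characteristic zero containing all roots of~$1$.

\smallskip
The idea of the proofs is as follows. After a change of the base field, the given valuation is replaced by a $p$-adic one
with imperfect residue field. We extend it to the function field $\LL$ of the variety so that
any two $\LL$-points of a suitable affine chart are congruent modulo $\zeta-1$, where $\zeta$ is a root of $1$ of order dividing $e$.
Then the whole birational automorphism group is a congruence group, and its torsion is controlled
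as in Minkowski's lemma (see \cite[\S1]{Serre}).

Several ingredients have precedents. Congruence subgroups of automorphism groups of schemes were used by H.\,Bass and A.\,Lubotzky~\cite{BL}.
N.\,Chen, L.\,Ji, and D.\,Stapleton~\cite{CJS} excluded torsion in birational automorphism groups of hypersurfaces by specializing to
positive characteristic. Degenerations of coverings to inseparable ones were applied to essential dimension in~\cite{FKW}.
The rigidity of the special fibers in \S\ref{section:quadrics} comes from the theory of
quasilinear quadrics, see \cite{HL} and~\cite{Totaro}.

\smallskip
The paper is organized as follows. In \S\ref{section:valuations} we prove two lemmas on valuations.
In \S\ref{section:cocycles} we show that a certain group scheme of cocycles is smooth.
This is used in \S\ref{section:SB} to prove Theorems~\ref{theorem:main} and~\ref{theorem:Laurent} and Corollary~\ref{corollary:generic}.
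Theorem~\ref{theorem:quadric} is proved in \S\ref{section:quadrics}.
In \S\ref{section:applications} we give applications to Cremona groups and to the Jordan property.

\smallskip
We identify $\Bir(X)$ with the group of $\KK$-automorphisms of $\KK(X)$. For a geometrically integral $X$,
this group embeds into $\Bir(X_{\KK'})$ for every extension $\KK'\supset\KK$, and each of its finite subgroups
is defined over a finitely generated subfield of $\KK$.
Elements of a field $k$ of characteristic $p$ are \emph{$p$-independent} if their differentials
are linearly independent in $\Omega_{k/\mathbf{F}_p}$. Such elements are algebraically independent over $\mathbf{F}_p$.
An extension $k\subset k'$ is separable if and only if the map
$\Omega_{k/\mathbf{F}_p}\otimes_k k'\to\Omega_{k'/\mathbf{F}_p}$ is injective, see \cite[Theorem~26.6]{Matsumura}.
A bar denotes reduction modulo the maximal ideal.

\section{Valuations}
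\label{section:valuations}

In this section we prove a version of Minkowski's lemma for function fields, and explain how to
pass from residue characteristic zero to residue characteristic $p$.

\begin{lemma}\label{lemma:Minkowski}
Let $\KK\subset\LL$ be a finitely generated extension of fields of characteristic zero.
Let $V$ be a discrete valuation ring with fraction field $\LL$, with residue field $l$ of characteristic $p>0$,
and with a uniformizer $\pi\in\KK$. Denote by $k$ the residue field of $\cO=V\cap\KK$.
Let $q>1$ be a power of $p$, let $\zeta\in\KK$ be a primitive $q$-th root of $1$, and set $\lambda=\zeta-1$.

Let $\Gamma$ be a finite group of $\KK$-automorphisms of $\LL$. Suppose that $V$ is a localization of its subring $\cO[c_1,\ldots,c_d]$, and that
$g(c_i)-c_i\in\lambda V$ for all $i$ and all $g\in\Gamma$.
\begin{itemize}
\item[(i)] One has $g^q=1$ for every $g\in\Gamma$.
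\item[(ii)] If $q=p$, then $\Gamma\cong(\ZZ/p\ZZ)^r$, where $r\le\dim_l\Omega_{l/k}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $|\cdot|$ be an absolute value on $\LL$ defined by $V$; note that $|\lambda|<1$. For $g\in\Gamma$, the congruence $g(f)\equiv f$ modulo $\lambda V$ holds for
all $f\in\cO[c_1,\ldots,c_d]$. If such an element $f$ is a unit of $V$, then so is $g(f)$. Thus the congruence holds on all of $V$.
Every element of $\LL^*$ is a unit times a power of $\pi$, and $g(\pi)=\pi$. Hence
\begin{equation}\label{eq:Lipschitz}
|g(f)-f|\le|\lambda|\cdot|f|\quad\text{for all } f\in\LL.
\end{equation}
In particular, $g$ is an isometry.

Let $g$ be an automorphism of order $N>1$ such that $|g(f)-f|\le\rho|f|$ for all $f$, where $\rho<1$. We claim that
\begin{equation}\label{eq:order}
N\text{ is a power of }p,\quad\text{and}\quad |p|^{1/\varphi(N)}\le\rho,
\end{equation}
where $\varphi$ is Euler's function. Indeed, let $P$ be the $N$-th cyclotomic polynomial.
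By linear independence of characters, the minimal polynomial of the $\QQ$-linear operator $g$ is $T^N-1$.
So $P(g)f=0$ for some $f\ne0$. For all primitive $N$-th roots $\xi$ of $1$, the number $\theta=|\xi-1|$ is the same:
it equals $|p|^{1/\varphi(N)}$ if $N$ is a power of $p$, and $1$ otherwise. Write
$$
P(1+T)=\sum_j\gamma_jT^j=\gamma_0\prod_\xi\Big(1-\frac{T}{\xi-1}\Big).
$$
Then $|\gamma_j|\le|\gamma_0|\theta^{-j}$. If $\rho<\theta$, the term with $j=0$ in the sum
$\sum\gamma_j(g-1)^jf=0$ has larger absolute value than all the others, which is impossible. This proves~\eqref{eq:order}.
Since $|\lambda|=|p|^{1/\varphi(q)}$, assertion (i) follows.

Suppose that $q=p$. For $g,h\in\Gamma$ one has
$$
gh-hg=(g-1)(h-1)-(h-1)(g-1).
$$
By \eqref{eq:Lipschitz}, the commutator of $g$ and $h$ moves every $f$ by at most $|\lambda|^2|f|$.
Since $|\lambda|^2<|p|^{1/(p-1)}$, this commutator is trivial by \eqref{eq:order}.
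Therefore, $\Gamma\cong(\ZZ/p\ZZ)^r$. Let $g_1,\ldots,g_r$ be a basis of $\Gamma$. The formula
$$
D_i(\bar f)=\overline{(g_i(f)-f)/\lambda},\qquad f\in V,
$$
defines a $k$-derivation $D_i$ of $l$. By Kummer theory, there are $f_1,\ldots,f_r\in\LL^*$ with
$g_i(f_j)=\zeta^{\delta_{ij}}f_j$. After multiplying them by powers of $\pi$ we may assume that they are units.
Then $D_i(\bar f_j)=\delta_{ij}\bar f_j$. Thus $D_1,\ldots,D_r$ are linearly independent over $l$, which gives assertion~(ii).
\end{proof}

\begin{lemma}\label{lemma:change}
Let $\KK$ be a finitely generated extension of $\QQ$ with a valuation $v$ trivial on $\QQ$.
Let $q$ be a power of a prime $p$. Let $c_1,\ldots,c_s\in\KK^*$ have values that are linearly independent in
$v(\KK^*)/pv(\KK^*)$. Then there is an extension $\KK'\supset\KK$ with a discrete valuation of residue characteristic $p$
such that $c_i\in u_i(\KK'^*)^q$ for some units $u_1,\ldots,u_s$ with $p$-independent residues.
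\end{lemma}

\begin{proof}
Choose a smooth projective variety $W$ over $\QQ$ with function field $\KK$ such that the divisors of all $c_i$ are supported on a
simple normal crossing divisor. Let $t_1,\ldots,t_h$ be local equations of those of its components that contain the center $w$ of $v$.
Near $w$ we have
$$
c_i=\varepsilon_i\,t_1^{m_{i1}}\cdots t_h^{m_{ih}},
$$
where the functions $\varepsilon_i$ are invertible. Since $v(c_i)=\sum_j m_{ij}v(t_j)$, the rows of the matrix $(m_{ij})$ are linearly independent modulo $p$.

Take a general closed point $w'$ in the closure of $w$, and complete $t_1,\ldots,t_h$ to a regular system of parameters $t_1,\ldots,t_d$ at $w'$.
Let $F$ be a finite extension of $\QQ_p$ containing the residue field of $w'$.
Taylor expansion embeds the coordinate ring $R$ of a small affine neighborhood of $w'$ into $F[[t_1,\ldots,t_d]]$.
By the $p$-adic implicit function theorem, the finitely many generators of $R$ go to series that converge near the origin.
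Substitute $t_j=p^My_j$ with $M$ large. This embeds $R$ into the Tate algebra $F\langle y_1,\ldots,y_d\rangle$, and
$$
c_i=\gamma_iu_i,\qquad u_i=y_1^{m_{i1}}\cdots y_h^{m_{ih}}(1+f_i),
$$
where $\gamma_i\in F^*$ and the Gauss norm of $f_i$ is less than $1$.
Enlarge $F$ so that all $\gamma_i$ become $q$-th powers. Let $\KK'$ be the fraction field of the Tate algebra, with the Gauss valuation.
This valuation is discrete, and its residue field is the field of rational functions in $y_1,\ldots,y_d$ over a finite field.
The residues $\bar u_i$ are monomials whose exponents are linearly independent modulo $p$, so they are $p$-independent.
\end{proof}

\section{Cocycles}
\label{section:cocycles}

In this section we construct the group scheme that provides the ring $V$ of Lemma~\ref{lemma:Minkowski}
for a Severi--Brauer variety.

Let $\cO_0$ be an excellent discrete valuation ring of characteristic zero, with fraction field $\KK_0$ and
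residue field $k_0$ of characteristic $p$. Let $n_1,\ldots,n_s>1$ be powers of $p$, and set $n=n_1\cdots n_s$.
Let $\zeta_i\in\cO_0$ be a primitive $n_i$-th root of $1$, and let $a_1,\ldots,a_s\in\cO_0^*$. The algebra
$$
\cE=\cO_0[x_1,\ldots,x_s]/(x_1^{n_1}-a_1,\ldots,x_s^{n_s}-a_s)
$$
has a basis of monomials $x^\alpha$, where $0\le\alpha_i<n_i$.
Let $\sigma_i$ be its automorphism that multiplies $x_i$ by $\zeta_i$ and fixes the other generators.

Denote by $\cG$ the commutative group scheme over $\cO_0$ whose points with values in an algebra $S$ are the tuples
$z=(z_1,\ldots,z_s)$ of invertible elements of $\cE\otimes S$. We define functions $c_{j,\alpha}$ on $\cG$ by
$z_j=\sum_\alpha c_{j,\alpha}x^\alpha$. The equations
\begin{equation}\label{eq:cocycle}
z_i\,\sigma_i(z_j)=z_j\,\sigma_j(z_i),\qquad 1\le i,j\le s,
\end{equation}
define a closed subgroup $Z\subset\cG_{\KK_0}$. Its schematic closure $\cZ\subset\cG$ is a flat subgroup scheme.
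Equations \eqref{eq:cocycle} become trivial over $k_0$, because all $\zeta_i$ reduce to $1$.
Nevertheless, one has the following.

\begin{proposition}\label{proposition:smooth}
The special fiber $\cZ_{k_0}$ is smooth of dimension $d=n+s-1$.
\end{proposition}

\begin{proof}
We will parametrize the formal neighborhood of the identity. For each $\alpha\ne0$ choose an index $i=i(\alpha)$ for which
$\xi_\alpha=\zeta_i^{\alpha_i}$ has the largest order. Since all these orders are powers of $p$, we can write
$\zeta_j^{\alpha_j}=\xi_\alpha^{e_j}$ with integers $e_j\ge 0$ depending on $\alpha$, where $e_{i(\alpha)}=1$.
Define a tuple $\phi_\alpha(t)$ by
$$
\phi_\alpha(t)_j=\prod_{h=0}^{e_j-1}\big(1+\xi_\alpha^h\,t\,x^\alpha\big).
$$
It satisfies \eqref{eq:cocycle}: both sides are equal to the product of the same factors over $0\le h<e_i+e_j$.
Let $t$ denote the collection of $d$ variables $t_1,\ldots,t_s$ and $t_\alpha$, $\alpha\ne 0$. Set
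$$
\Phi(t)=(1+t_1,\ldots,1+t_s)\cdot\prod_{\alpha\ne0}\phi_\alpha(t_\alpha).
$$
This is a point of $\cZ$ with values in $\hat\cO_0[[t]]$, because this ring is flat over $\cO_0$.
Let $\pr\colon\cG\to\mathbb{A}^d$ be given by the functions $c_{j,0}-1$ and $c_{i(\alpha),\alpha}$.
Looking at the linear terms, we see that
\begin{equation}\label{eq:linear}
\pr\big(\Phi(t)\big)\equiv t\pmod{(t)^2}.
\end{equation}

Let $F$ be a finite extension of the completion of $\KK_0$, and let $\mathfrak{m}$ be the maximal ideal of its ring of integers.
We claim that every $z\in Z(F)$ with $z\equiv1$ modulo $\mathfrak{m}$ has the form $\Phi(t)$, where all coordinates of $t$ lie in $\mathfrak{m}$.
The power series $\pr(z\Phi(t)^{-1})$ have integral coefficients, and modulo $\mathfrak{m}$ they equal $-t$ plus terms of higher degree.
By Hensel's lemma they have a common zero with coordinates in $\mathfrak{m}$. So it is enough to show that $\pr(z)=0$ implies $z=1$.

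Denote by $\|\cdot\|$ the maximum of absolute values of the coefficients of an element of $\cE\otimes F$, and set
$$
\mu=\max_{j,\ \alpha\ne0}\ |c_{j,\alpha}(z)|\cdot|\xi_\alpha-1|.
$$
Put $\Delta_{ij}=\sigma_i(z_j)-z_j$. Since $|\zeta_i^{\alpha_i}-1|\le|\xi_\alpha-1|$, we have $\|\Delta_{ij}\|\le\mu$ for all $i$ and $j$.
Equation \eqref{eq:cocycle} says that $z_i\Delta_{ij}=z_j\Delta_{ji}$. Suppose that $\mu>0$. As $\|z_i-1\|<1$ for all $i$, we get
$$
\|\Delta_{ij}-\Delta_{ji}\|<\mu.
$$
Choose $j$ and $\alpha$ for which the maximum $\mu$ is attained, and take $i=i(\alpha)$. Then $c_{i,\alpha}(z)=0$, so the
coefficient of $x^\alpha$ in $\Delta_{ij}-\Delta_{ji}$ is $(\xi_\alpha-1)c_{j,\alpha}(z)$. Its absolute value is $\mu$, a contradiction.
Hence $\mu=0$, and $z_j=c_{j,0}(z)=1$ for all $j$. The claim is proved.

Let $R$ be the completed local ring of $\cZ$ at the identity of the special fiber. By \eqref{eq:linear}, the homomorphism
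$\Phi^*\colon R\to\hat\cO_0[[t]]$ is surjective. The group $Z$ is reduced, since the characteristic is zero.
So $\cZ$ is reduced, and $R$ is reduced by excellence. Also, $R$ has no $p$-torsion.
The ring $R[1/p]$ is Jacobson, and its maximal ideals come from points $z$ as in the claim, see \cite[\S7.1]{deJong}.
An element of the kernel of $\Phi^*$ vanishes at all these points, and hence is zero.
Thus $R\cong\hat\cO_0[[t]]$. This means that the group scheme $\cZ_{k_0}$ is smooth of dimension $d$ at the identity, and therefore everywhere.
\end{proof}

For a point $z$ of $\cG$, put
$$
N_i(z)=\prod_{h=0}^{n_i-1}\sigma_i^h(z_i).
$$
If $z$ satisfies \eqref{eq:cocycle}, then
$$
\frac{\sigma_j(N_i(z))}{N_i(z)}=\prod_{h=0}^{n_i-1}\sigma_i^h\Big(\frac{\sigma_j(z_i)}{z_i}\Big)
=\prod_{h=0}^{n_i-1}\sigma_i^h\Big(\frac{\sigma_i(z_j)}{z_j}\Big)=1.
$$
So $N_i$ takes scalar values on $Z$, and by flatness also on $\cZ$. We obtain a homomorphism
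\begin{equation}\label{eq:norm}
N=(N_1,\ldots,N_s)\colon\cZ\to\Gm^s.
\end{equation}
On the subgroup $\Gm^s\subset\cZ$ of scalar tuples it raises the $i$-th coordinate to the power $n_i$.
In particular, the neutral component of $\cZ_{k_0}$ dominates $\Gm^s$.

\section{Severi--Brauer varieties}
\label{section:SB}

In this section we prove Theorem~\ref{theorem:main} and its consequences.

The symbol algebra $(a_i,b_i)_{n_i}$ is given by generators $x_i$, $y_i$ and relations
$$
x_i^{n_i}=a_i,\quad y_i^{n_i}=b_i,\quad y_ix_i=\zeta_ix_iy_i,
$$
where $\zeta_i$ is a primitive $n_i$-th root of $1$. We begin with a $p$-adic version of the theorem.

\begin{proposition}\label{proposition:p-adic}
Let $\KK$ be a field of characteristic zero with a discrete valuation of residue characteristic $p$.
Let $n_1,\ldots,n_s>1$ be powers of $p$, let $n$ be their product, and let $q$ be the largest of them.
Suppose that $\KK$ contains a primitive $q$-th root $\zeta$ of $1$. Let $a_1,b_1,\ldots,a_s,b_s$ be units with $p$-independent residues,
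and let $X$ be the Severi--Brauer variety of
$$
A=(a_1,b_1)_{n_1}\otimes\ldots\otimes(a_s,b_s)_{n_s}.
$$
Then every finite subgroup $\Gamma\subset\Bir(X)$ has exponent dividing $q$.
If $q=p$, then $\Gamma\cong(\ZZ/p\ZZ)^r$, where $r\le n+s-1$.
\end{proposition}

\begin{proof}
Let $\cO\subset\KK$ be the valuation ring, $\pi$ its uniformizer, and $k$ its residue field. Set $\lambda=\zeta-1$ and $\LL=\KK(X)$.

\emph{Step 1: an affine chart.}
Let $E\subset A$ be the subalgebra generated by $x_1,\ldots,x_s$.
We view $X$ as the variety of left ideals $I\subset A$ of codimension $n$; taking annihilators identifies it
with the variety of right ideals of dimension $n$. Let $U\subset X$ be the open subset where $A=E\oplus I$.
For such an ideal $A/I$ is identified with $E$, and $y_i$ acts on it by $f\mapsto z_i\sigma_i(f)$, where $z_i$ is the image of $y_i$.
The relations $y_iy_j=y_jy_i$ and $y_i^{n_i}=b_i$ amount to \eqref{eq:cocycle} and to
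\begin{equation}\label{eq:fiber}
N_i(z)=b_i,\qquad 1\le i\le s.
\end{equation}
Conversely, a solution of these equations makes $E$ an $A$-module, and $I$ is recovered as the annihilator of $1$.
This works over any $\KK$-algebra, so $U$ is the affine scheme given by \eqref{eq:cocycle} and \eqref{eq:fiber}.
It is not empty, because there is a scalar solution over the algebraic closure of $\KK$.

\emph{Step 2: a valuation on $\LL$.}
Let $\cO_0\subset\cO_1$ be the localizations of $\ZZ[\zeta][a_1,\ldots,a_s]$ and of $\ZZ[\zeta][a_1,b_1,\ldots,a_s,b_s]$ at the prime ideals generated by $\lambda$.
The residues $\bar a_i$, $\bar b_i$ are algebraically independent over $\mathbf{F}_p$. Thus $\cO_0$ and $\cO_1$
are excellent discrete valuation rings dominated by $\cO$, with residue fields
$$
k_0=\mathbf{F}_p(\bar a_1,\ldots,\bar a_s),\qquad k_1=k_0(\bar b_1,\ldots,\bar b_s).
$$
By $p$-independence, the extension $k_1\subset k$ is separable.

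Consider the group scheme $\cZ$ over $\cO_0$ from \S\ref{section:cocycles}. Let $V_0$ be its local ring at the generic point
of the neutral component of the special fiber. By Proposition~\ref{proposition:smooth}, this is a discrete valuation ring with uniformizer $\lambda$,
and its residue field $l_0$ is a finitely generated separable extension of $k_0$ of transcendence degree $n+s-1$.
The homomorphism \eqref{eq:norm} is dominant on this component. Hence $b_i\mapsto N_i$ defines
a local homomorphism of $\cO_0$-algebras $\cO_1\to V_0$, which is flat.

The ring $V_0\otimes_{\cO_1}\cO$ is flat and essentially of finite type over $\cO$. Its quotient by $\pi$ is $l_0\otimes_{k_1}k$,
which is geometrically reduced over $l_0$ because $k$ is separable over $k_1$.
Let $V$ be the localization of $V_0\otimes_{\cO_1}\cO$ at a minimal prime over $\pi$. Then $V$ is a discrete valuation ring with uniformizer $\pi$,
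and its residue field $l$ is separable over $l_0$. Furthermore,
\begin{equation}\label{eq:Omega}
\dim_l\Omega_{l/k}=\dim_{l_0}\Omega_{l_0/k_1}\le\dim_{l_0}\Omega_{l_0/k_0}=n+s-1.
\end{equation}
By construction, $V$ is a local ring of the closed subscheme of $\cZ_{\cO}$ given by \eqref{eq:fiber}.
The generic fiber of this subscheme is $U$. So the fraction field of $V$ is $\LL$, and $V$ is a localization of the subring generated over $\cO$
by the functions $c_{j,\alpha}$.

\emph{Step 3: the congruence.}
The field $l$ is separable over $k_0$, so $\bar a_1,\ldots,\bar a_s$ remain $p$-independent in $l$.
Therefore, $\cE\otimes_{\cO_0}l$ is a field. It follows that $V_E=\cE\otimes_{\cO_0}V$ is a discrete valuation ring with uniformizer $\pi$.
Its fraction field $E\otimes_\KK\LL$ is a Galois extension of $\LL$ with group
$\Sigma=\langle\sigma_1\rangle\times\ldots\times\langle\sigma_s\rangle$.
Each $\sigma_i$ multiplies the monomials $x^\alpha$ by powers of $\zeta$, so it acts trivially on $V_E/\lambda V_E$.

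Let $z=(z_1,\ldots,z_s)\in V_E^s$ be the generic point of $U$, and let $g\in\Gamma$. Let $g$ act on $E\otimes_\KK\LL$ through the second factor.
The tuple $g(z)$ also satisfies \eqref{eq:cocycle} and \eqref{eq:fiber}. Hence the tuple of ratios $g(z_i)/z_i$ satisfies \eqref{eq:cocycle},
and all $N_i$ take the value $1$ on it. In other words, $\sigma_i\mapsto g(z_i)/z_i$ extends to a $1$-cocycle of $\Sigma$.
By Hilbert's Theorem~90, there is $u\in(E\otimes_\KK\LL)^*$ such that
$$
g(z_i)=z_i\,\frac{\sigma_i(u)}{u},\qquad 1\le i\le s.
$$
Multiplying $u$ by a power of $\pi$, we may assume that it is a unit of $V_E$. Then $g(z_i)\equiv z_i$ modulo $\lambda V_E$.
Comparing coefficients, we get $g(c_{i,\alpha})-c_{i,\alpha}\in\lambda V$.
It remains to apply Lemma~\ref{lemma:Minkowski} and \eqref{eq:Omega}.
\end{proof}

To deduce Theorem~\ref{theorem:main} we need two known results. The first one combines theorems of P.\,Draxl and P.\,Morandi.

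\begin{theorem}[{see \cite{Draxl}, \cite{Morandi}, and \cite[Chapter~7]{TW}}]\label{theorem:Draxl}
Let $A$ be a central division algebra of degree $p^m$ over $\KK$, totally ramified with respect to $v$.
Let $\KK^h$ be the Henselization of $\KK$, and let $\Lambda$ be its value group.
Then $A\otimes_\KK\KK^h$ is a tensor product of symbol algebras $(a_i,b_i)_{n_i}$ with $n_i>1$, such that the values of all $a_i$ and $b_i$ are
linearly independent in $\Lambda/p\Lambda$. Its exponent $q$ is the largest of the $n_i$, and $\KK^h$ contains a primitive $q$-th root of~$1$.
\end{theorem}

\begin{theorem}[{see \cite[Corollary~9]{KZ}}]\label{theorem:KZ}
A finite abelian $p$-group acting faithfully on a smooth projective rationally connected variety of dimension $d$
in characteristic zero is generated by at most $pd/(p-1)$ elements.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Replace $\KK$ by its Henselization and decompose $A$ as in Theorem~\ref{theorem:Draxl}. The new exponent $q$ divides $e$.
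Next, replace $\KK$ by a finitely generated subfield that contains the $q$-th roots of $1$ and all $a_i$ and $b_i$, and over which $\Gamma$ is defined.
Apply Lemma~\ref{lemma:change} to $a_1,b_1,\ldots,a_s,b_s$. Multiplying the entries of the symbols by $q$-th powers does not change
the algebra, so $A\otimes_\KK\KK'$ satisfies the assumptions of Proposition~\ref{proposition:p-adic}.
Since $\Gamma\subset\Bir(X_{\KK'})$, we get $g^e=1$ for all $g\in\Gamma$. If $e=p$, then $s=m$, and we get assertion~(ii).

It remains to bound the order of the $p$-group $\Gamma$. Let $B$ be a maximal normal abelian subgroup of $\Gamma$.
It coincides with its centralizer, so $\Gamma/B\subset\Aut(B)$. The group $B$ acts biregularly on a smooth projective model of $X$.
By Theorem~\ref{theorem:KZ}, it is generated by $R=2(n-1)$ elements. Hence $|B|\le e^R$ and $|\Aut(B)|\le|B|^R$, so that
$|\Gamma|\le e^{R(R+1)}\le e^{4n^2}$. All these numbers are powers of $p$, which gives assertion~(i).
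\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Laurent}]
The field $\KK$ is Henselian with algebraically closed residue field of characteristic zero. Its valuation extends to every central division algebra,
and by Ostrowski's theorem \cite{Draxl} all such algebras are totally ramified.
So (iii) implies (i) by Theorem~\ref{theorem:main}. Since $\Bir(Y\times\PP^1)$ contains $\KK^*$, condition (i) implies (ii).

The implication from (ii) to (iii) is standard and holds over any field. If $A$ is the algebra of $h\times h$ matrices over an algebra $D$, where $h\ge2$,
then $X$ is birational to the product of the Severi--Brauer variety of $D$ and a projective space of positive dimension, see~\cite{Roquette}.
Suppose that $n$ is not a prime power. Then $A\cong A_1\otimes A_2$, where the degrees satisfy $2\le n_1<n_2$ and are coprime.
For vector spaces $W_i$ of dimension $n_i$, send a general point of $\PP(W_1\otimes W_2)$ to the image of the corresponding map $W_1^\vee\to W_2$.
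This is equivariant for $\PGL(W_1)\times\PGL(W_2)$. So it descends to a dominant rational map from $X$ to the twisted Grassmannian $G$
of right ideals of dimension $n_1n_2$ in $A_2$. Over $\KK(G)$ the index of $A_2$ divides both $n_1$ and $n_2$, so $A_2$ splits, and the
generic point of $G$ is a subspace $S$ of dimension $n_1$. The generic fiber is birational to the Severi--Brauer variety of $A_1\otimes\End(S)$.
By the previous case, it is birational to a product with $\PP^1$, and hence so is~$X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:generic}]
Let $A$ be the generic division algebra over a ground field $\Bbbk$, and let $\KK$ be its center.
Let $D=(a_1,b_1)_p\otimes\ldots\otimes(a_m,b_m)_p$ over the field $F$ of rational functions in all $a_i$ and $b_i$ over the algebraic closure of $\Bbbk$.
Let $F'$ be the function field of the affine space $D\times D$ over $F$. The generic pair of elements of $D$ gives an embedding
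$\KK\subset F'$ with $A\otimes_\KK F'\cong D\otimes_FF'$. The last algebra has exponent $p$, and it is totally ramified for the
lexicographic valuation in the variables $a_i$ and $b_i$. Apply Theorem~\ref{theorem:main}(ii) to~$X_{F'}$.
\end{proof}

\begin{example}\label{example:sharp}
In a tensor product of symbol algebras, the class of $x_i$ in $A^*/\KK^*\cong\Aut(X)$ has order $n_i$.
So for the algebras of Theorem~\ref{theorem:Draxl} over a Henselian field there are automorphisms of order equal to the exponent.
On the other hand, take the algebra $(a,b)_4$ over $\CC(a,b)$, and extend scalars to the function field of the conic of $(a,b)_2$.
By the index reduction formula \cite{SVdB}, we get a division algebra of degree $4$ and exponent $2$.
Its Severi--Brauer variety has an automorphism of order~$4$.
\end{example}

\section{Quadrics}
\label{section:quadrics}

In this section we prove Theorem~\ref{theorem:quadric}. Hilbert's Theorem~90 is replaced by the following observation.

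\begin{lemma}\label{lemma:isotropic}
Let $V$ be a discrete valuation ring with fraction field $\LL$ of characteristic zero and residue field $l$ of characteristic $2$.
Let $B$ be a symmetric bilinear form on $V^n$, and set $\psi(x)=B(x,x)$. Let $W\subset V^n$ be a direct summand such that the reduction of
$\psi$ has no non-trivial zeros in $W\otimes l$. If $x\in V^n$ and $y\in W\otimes\LL$ satisfy $\psi(x)=\psi(x+y)=0$, then $y\in2W$.
\end{lemma}

\begin{proof}
Let $\|y\|$ be the maximum of absolute values of the coordinates of $y$. The assumption on $W$ gives $|\psi(y)|=\|y\|^2$.
Since $\psi(y)=-2B(x,y)$, we have $\|y\|^2\le|2|\cdot\|y\|$.
\end{proof}

We will also use the separation theorem in characteristic $2$.

\begin{theorem}[{\cite[Theorem~1.1]{HL}}]\label{theorem:HL}
Let $\phi$ and $\psi$ be anisotropic, possibly singular, quadratic forms over a field of characteristic $2$.
If $\dim\phi\le2^h<\dim\psi$ for some $h\ge1$, then $\phi$ remains anisotropic over the function field of the quadric $\psi=0$.
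\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:quadric}]
Let $\Gamma\subset\Bir(Q)$ be finite. Divide the equation by $a_n$, so that $a_n=1$.
Among the coefficients choose $c_1,\ldots,c_s$ whose values form a basis of the span of all $v(a_i)$ in $\Lambda/2\Lambda$.
Adjoining square roots of elements of value zero does not change the value group. So after extending $\KK$ and rescaling the coordinates
we may assume that the $a_i$ are distinct square-free monomials in $c_1,\ldots,c_s$.
In case (a) we may also assume that $a_1=c_1$, and that the other coefficients do not involve $c_1$.

Pass to a finitely generated subfield containing all $c_j$ over which $\Gamma$ is defined, and apply Lemma~\ref{lemma:change} with $p=q=2$.
Thus we may assume that $\KK$ is the fraction field of a discrete valuation ring $\cO$ with uniformizer $\pi$ and residue field $k$
of characteristic $2$, and that the $c_j$ are units with $2$-independent residues.
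Then $\bar a_1,\ldots,\bar a_n$ are linearly independent over the subfield of squares. This means that the form $\sum\bar a_ix_i^2$ is anisotropic over $k$;
in particular, it is an irreducible polynomial. Hence $\pi$ generates a prime ideal in
$$
\cO[x_2,\ldots,x_n]/(a_1+a_2x_2^2+\ldots+a_nx_n^2).
$$
The localization $V$ at this ideal is a discrete valuation ring with fraction field $\LL=\KK(Q)$.
Its residue field $l$ is the function field of the reduced quadric. It is generated over $k$ by $n-1$ elements, so $\dim_l\Omega_{l/k}\le n-1$.

We claim that the form $\bar a_2y_2^2+\ldots+\bar a_ny_n^2$ is anisotropic over $l$. In case (b) this is Theorem~\ref{theorem:HL}.
In case (a), the space $\Omega_{l/\mathbf{F}_2}$ is the quotient of
$$
(\Omega_{k/\mathbf{F}_2}\otimes_kl)\oplus l\,dx_2\oplus\ldots\oplus l\,dx_n
$$
by the single relation $d\bar c_1+\sum_{i\ge2}x_i^2\,d\bar a_i=0$. For $i\ge2$ the differential $d\bar a_i$ is a combination of $d\bar c_2,\ldots,d\bar c_s$.
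So $\bar c_2,\ldots,\bar c_s$ remain $2$-independent in $l$, and the claim follows.

Let $x=(1,x_2,\ldots,x_n)\in V^n$, and let $W$ be spanned by the last $n-1$ basis vectors.
For $g\in\Gamma$, the vector $g(x)$ is isotropic, and $g(x)-x\in W\otimes\LL$. By Lemma~\ref{lemma:isotropic}, we have $g(x_i)-x_i\in2V$ for all $i$.
Now apply Lemma~\ref{lemma:Minkowski}(ii) with $\zeta=-1$.
\end{proof}

The same argument works for isotropic subspaces of a generic form.

\begin{proposition}\label{proposition:OG}
Let $B=(b_{ij})$ be a symmetric $n\times n$ matrix of independent variables over a field $\Bbbk$ of characteristic zero.
Let $X$ be the variety over $\KK=\Bbbk(b_{ij})$ of $h$-dimensional totally isotropic subspaces for $B$, where $1\le h<n/2$.
Then every finite subgroup of $\Bir(X)$ is isomorphic to $(\ZZ/2\ZZ)^r$, where $r\le h(n-h)$.
\end{proposition}

\begin{proof}
We may assume that $\Bbbk$ is finitely generated, and choose on it a discrete valuation of residue characteristic $2$.
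The generic isotropic subspace is spanned by the rows of a matrix $(I_h\,|\,M)$.
The isotropy conditions express the entries $b_{ij}$ with $i,j\le h$ as integral polynomials in the remaining entries of $B$ and the entries of $M$.
So $\LL=\KK(X)$ is the field of rational functions over $\Bbbk$ in these latter variables. Let $V\subset\LL$ be the ring of the Gauss valuation.
It is a localization of the ring generated over $V\cap\KK$ by the $h(n-h)$ entries of $M$.
On the span $W$ of the last $n-h$ basis vectors, the form $B(y,y)$ reduces to $\sum_{j>h}\bar b_{jj}y_j^2$.
This form is anisotropic over the residue field of $V$, since its coefficients are among the independent variables.
Apply Lemma~\ref{lemma:isotropic} to each row of $(I_h\,|\,M)$, and then Lemma~\ref{lemma:Minkowski}(ii).
\end{proof}

The following well-known construction shows that condition (b) in Theorem~\ref{theorem:quadric} cannot be replaced by
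a weaker condition on the dimension.

\begin{example}\label{example:Pfister}
Suppose that $n\ge3$ and $n-1$ is not a power of $2$. Write $n=2^s+j$, where $2\le j\le2^s$.
Over $\KK=\CC((t_1))\ldots((t_{s+1}))$, consider the Pfister form
$\rho=\langle1,t_1\rangle\otimes\ldots\otimes\langle1,t_s\rangle$ and a diagonal subform $\rho'$ of dimension $j$.
The coefficients of the quadric $Q$ given by $\rho(x)=t_{s+1}\rho'(y)$ have distinct values modulo $2$, so $Q(\KK)=\varnothing$.
Project $Q$ to the space $\PP^{j-1}$ with coordinates $y$. Over $\KK(\PP^{j-1})$, the element $\rho'(y)/y_1^2$ is a value of the Pfister form $\rho$,
and hence is a similarity factor of $\rho$. So the generic fiber is birational to the quadric $\rho(x)=t_{s+1}$, which is defined over $\KK$.
Thus $Q$ is birational to a product with $\PP^{j-1}$, and $\Bir(Q)$ has unbounded finite subgroups.
\end{example}

\section{Applications}
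\label{section:applications}

In this section we derive two consequences for complex varieties.

\begin{corollary}\label{corollary:Cremona}
Let $n=p^m$, and let $H\subset\PGL_n(\CC)$ be a finite abelian subgroup of exponent $e$ that preserves no proper non-empty linear subspace of $\PP^{n-1}$.
Let $\Gamma$ be a finite subgroup of the centralizer of $H$ in the Cremona group $\Bir(\PP^{n-1}_{\CC})$.
Then $\Gamma$ satisfies assertions (i) and (ii) of Theorem~\ref{theorem:main}.
\end{corollary}

\begin{proof}
The commutator pairing on $H$ is non-degenerate. Hence $H\cong\prod(\ZZ/n_i\ZZ)^2$, and $\CC^n$ is a tensor product of
the standard projective representations of the factors, see e.g.~\cite[Chapter~7]{TW}. Let $\KK=\CC(a_1,b_1,\ldots,a_s,b_s)$, and identify $H$ with the
Galois group of the extension of $\KK$ generated by the $n_i$-th roots of $a_i$ and $b_i$. For a suitable identification, the corresponding twist of $\PP^{n-1}$
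is the Severi--Brauer variety $X$ of the tensor product of the algebras $(a_i,b_i)_{n_i}$. This algebra is totally ramified of exponent $e$.
A birational automorphism that is defined over $\CC$ and commutes with $H$ commutes with the twisted Galois action.
So $\Gamma$ embeds into $\Bir(X)$.
\end{proof}

A group is called \emph{Jordan} if its finite subgroups contain normal abelian subgroups of bounded index.
For fibers of dimension $1$ and $2$, statements of the following kind were obtained in \cite{BZ} and~\cite{SV18}.

\begin{corollary}\label{corollary:Jordan}
Let $Y\to S$ be a dominant morphism of irreducible complex varieties, where $S$ is not uniruled.
Suppose that its generic fiber $X$ is a Severi--Brauer variety as in Theorem~\ref{theorem:main}, or a quadric as in Theorem~\ref{theorem:quadric}.
Then the group $\Bir(Y)$ is Jordan.
\end{corollary}

\begin{proof}
The morphism $Y\to S$ is the maximal rationally connected fibration of $Y$. So there is an exact sequence
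$$
1\to\Bir(X)\to\Bir(Y)\to\Bir(S).
$$
The group $\Bir(X)$ has bounded finite subgroups. The group $\Bir(S)$ is Jordan, and its finite abelian subgroups have bounded rank,
see \cite[Theorem~1.8(ii), Remark~6.9]{PS14}. These properties imply that the middle group is Jordan, see \cite[Lemma~2.8]{PS14}.
\end{proof}

\end{document}
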